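\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\eps{\varepsilon}
\def\m{{\mathbf m}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\ord}{ord}

\title{Orders of Gauss periods and multiplicative subgroups of polynomial residue rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that a Gauss period of type $(n,2)$ in characteristic $p$ has multiplicative order at least $\min\{p,\sqrt n\}^{3\sqrt n/4}$, once $p$ and $n$ exceed an absolute constant. When $p$ is at least a fixed power of $n$, this replaces the classical bound $\exp(c\sqrt n)$ by $\exp(c\sqrt n\log n)$. The result follows from a general estimate for the subgroup generated by several polynomials modulo another one, which we obtain by a nonlinear form of Stepanov's method. We also apply this estimate to binomial extensions and to groups generated by linear polynomials.
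}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $r=2n+1$ be a prime such that $q$ is a primitive root modulo $r$, and let $\zeta\in\F_{q^{2n}}$ be a primitive $r$th root of unity. The element
$$
\beta=\zeta+\zeta^{-1}\in\F_{q^n}
$$
is called a {\it Gauss period} of type $(n,2)$. It generates an optimal normal basis, and computations (see \cite{GaoV}) suggest that its multiplicative order is usually close to $q^n-1$. J.~von zur Gathen and I.~E.~Shparlinski \cite{GS} proved that
$$
\ord\beta\ge 2^{\sqrt{2n}-2}.
$$
This made Gauss periods a basic example in the problem of constructing elements of large order explicitly. O.~Ahmadi, I.~E.~Shparlinski and J.~F.~Voloch \cite{ASV} sharpened the bound as follows.

\begin{theorem}\label{t:ASV}
The order of $\beta$ is at least the number of partitions of $n-1$ in which no part occurs more than $p-1$ times.
\end{theorem}

R.~Popovych \cite{Pop} passed to partitions of $r-2$ and treated all elements $\zeta+b$ with $b\in\F_q^*$. These arguments count products of binomials whose degree is too small for two of them to agree at $\zeta$. Hence, whatever the characteristic, they give less than $\exp(\pi\sqrt{4n/3})$. M.-C.~Chang \cite{Chang} obtained bounds of another kind, for $p$ very large in terms of $n$ and for most primes $p$. As far as we know, the exponent $\sqrt n$ has not been increased by an unbounded factor in any bound valid for all $p$ of size, say, $n$.

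Our main result gives such an increase whenever the characteristic tends to infinity with $n$, however slowly.

\begin{theorem}\label{t:Gauss}
There is an absolute constant $C$ such that if $p,n\ge C$, then
$$
\ord\beta\ge \min\{p,\sqrt n\}^{\frac34\sqrt n}.
$$
The same bound holds for $\ord(\zeta+b)$ for every $b\in\F_q^*$.
\end{theorem}

In particular, $\ord\beta\ge n^{3\sqrt n/8}$ if $n$ is large and $p\ge\sqrt n$.

We deduce Theorem \ref{t:Gauss} from a statement in which roots of unity play no role.

\begin{theorem}\label{t:main}
For every $\eps>0$ there is a number $C(\eps)$ with the following property. Let $F$ be a field of characteristic $p$, and let $h\in F[x]$ be a separable polynomial of degree $d\ge1$. Let $f_1,\dots,f_k\in F[x]$ be coprime to $xh$, and put $s=\deg(f_1\cdots f_k)$. Suppose that for an integer $\sigma$ with $k\le\sigma\le k^3$
\begin{equation}\label{f:indep}
\frac{f_1'}{f_1},\dots,\frac{f_k'}{f_k}\quad\mbox{are linearly independent over $F$ modulo } x^{\sigma}.
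\end{equation}
If $X:=\min\{k,pk/\sigma\}\ge C(\eps)$, then the subgroup $G\subseteq(F[x]/(h))^*$ generated by $f_1,\dots,f_k$ satisfies
$$
|G|\ge X^{(1-s/d-\eps)k}.
$$
\end{theorem}

For linear $f_i$, groups of this kind occur in the primality test of Agrawal, Kayal and Saxena \cite{AKS}. Voloch \cite{Voloch} and D.~J.~Bernstein \cite{Bern} used the polynomial $abc$ theorem to control products of degree larger than $d$. Their bounds are exponential in $d$ when $k$ and $d$ are comparable, and Corollary \ref{c:linear} gives a superexponential bound in large characteristic. Theorem \ref{t:binomial} is an application to fields defined by binomials.

Let us outline the proof. If $G$ is small, then many products $K=f_1^{m_1}\cdots f_k^{m_k}$ are congruent modulo $h$. In Section \ref{s:Stepanov} we show that they all satisfy one algebraic differential equation of order $o(k)$. In Section \ref{s:count} we show that such an equation has only $e^{O(k)}$ solutions among our products. The main point is the choice of variables in the first step. The derivatives of the numerator of $K'/K$ have degree less than $s$, however large the $m_i$ are. Moreover, monomials of degree $O(J)$ in these derivatives suffice to produce zeros of multiplicity $J$.

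The auxiliary polynomial is in the tradition of Stepanov \cite{St}; see \cite{HBK,CZ} for the use of his method for multiplicative subgroups and $S$-units. Interpolation involving derivatives whose values are unknown was used by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} to decode Reed--Solomon codes. The recursion for Taylor coefficients in Section \ref{s:count} follows Kopparty \cite{Kop}, but we run it at a generic point, so that the size of $F$ does not enter the bound.

\section{Definitions}

Logarithms are natural. The notation $A\ll B$ means $A=O(B)$, and a subscript indicates a parameter on which the constant may depend.

The hypotheses of Theorem \ref{t:main} and the order of $G$ do not change under an extension of $F$. So in its proof we assume that $F$ is algebraically closed. Put $S=f_1\cdots f_k$. For a positive integer $M$ let
$$
B_M=\{0,1,\dots,M-1\}^k,
$$
and for $\m=(m_1,\dots,m_k)\in B_M$ let
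$$
K_\m=\prod_{i=1}^k f_i^{m_i},\qquad
N_\m=S\,\frac{K_\m'}{K_\m}=\sum_{i=1}^k m_i\,\frac{Sf_i'}{f_i}.
$$
Both are polynomials, and
\begin{equation}\label{f:deg}
\deg K_\m\le Ms,\qquad \deg N_\m<s .
\end{equation}

We write $g^{(n)}$ for the usual derivatives of $g\in F(x)$. The Hasse derivatives $g^{[n]}$ are defined by
$$
g(x+z)=\sum_{n\ge0}g^{[n]}(x)z^n\in F(x)[[z]].
$$
They satisfy $g^{(n)}=n!\,g^{[n]}$ and
\begin{equation}\label{f:Hasse}
\big(g^{[i]}\big)^{[n]}=\binom{i+n}{i}g^{[i+n]}.
\end{equation}

Let $Y,Z_1,\dots,Z_J$ be indeterminates. The monomial $Z_1^{a_1}\cdots Z_J^{a_J}$ has {\it degree} $\sum a_j$ and {\it weight} $\sum ja_j$. The weight of a polynomial in $Z_1,\dots,Z_J$ is the largest weight of its monomials. For $\Phi\in F(x)[Y,Z_1,\dots,Z_J]$ we put
$$
\Phi[\m]=\Phi\big(K_\m,N_\m,N_\m',\dots,N_\m^{(J-1)}\big)\in F(x).
$$
The {\it total degree} of $\Phi$ refers to $Y,Z_1,\dots,Z_J$ only.

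\section{Stepanov's method for products of polynomials}\label{s:Stepanov}

We first choose the monomials. The next lemma is a convenient form of the fact, due to Erd\H os and Lehner \cite{EL}, that a typical partition has few parts.

\begin{lemma}\label{l:monomials}
Let $J\ge2$ be an integer, let $\lambda,\eta>0$, and put
\begin{equation}\label{f:L}
L=(1+\eta)\lambda(1+\log J).
\end{equation}
Denote by $P(w)$ the number of monomials in $Z_1,\dots,Z_J$ of weight at most $w$. There is an integer $w\ge0$ such that
$$
P(w+J)\le e^{J/\lambda}P(w)
$$
and the set $\cA$ of monomials of weight at most $w$ and degree at most $L$ satisfies
$$
|\cA|\ge\frac{\eta}{1+\eta}P(w).
$$
\end{lemma}

\begin{proof}
The function $P$ vanishes at negative integers and grows polynomially. Hence $P(w)e^{-w/\lambda}$ attains its maximum over the integers at some $w\ge0$. For this $w$ and every integer $t$, positive or negative,
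\begin{equation}\label{f:ratio}
P(w+t)\le e^{t/\lambda}P(w).
\end{equation}
This gives the first assertion.

Exactly $P(w-ij)$ monomials of weight at most $w$ are divisible by $Z_j^i$. By (\ref{f:ratio}), the average degree of a monomial of weight at most $w$ is
$$
\sum_{j=1}^J\sum_{i\ge1}\frac{P(w-ij)}{P(w)}
\le\sum_{j=1}^J\frac1{e^{j/\lambda}-1}
\le\sum_{j=1}^J\frac\lambda j\le\frac{L}{1+\eta}.
$$
The second assertion now follows from Markov's inequality.
\end{proof}

\begin{proposition}\label{p:Stepanov}
Let $I,J,D,M$ be positive integers with $2\le J<p$. Let $\lambda,\eta>0$, and define $L$ by (\ref{f:L}). Suppose that
\begin{equation}\label{f:cond1}
\frac{\eta}{1+\eta}\,ID>dJe^{J/\lambda}
\end{equation}
and
\begin{equation}\label{f:cond2}
D+IMs+Ls\le dJ .
\end{equation}
Let $\Omega\subseteq B_M$ be a nonempty set such that the polynomials $K_\m$, $\m\in\Omega$, are all congruent modulo $h$. Then there is a nonzero $\Phi\in F[x][Y,Z_1,\dots,Z_J]$ of total degree at most $I+L$ such that
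$$
\Phi[\m]=0\quad\mbox{for all }\m\in\Omega .
$$
\end{proposition}

\begin{proof}
Extend $d/dx$ to a derivation $\partial$ of $F[x,1/S][Z_1,Z_2,\dots]$ by the rule $\partial Z_j=Z_{j+1}$. Define $E_0,\dots,E_{J-1}$ by
$$
E_0=1,\qquad (t+1)E_{t+1}=\partial E_t-\frac{Z_1}{S}E_t .
$$
The divisions are allowed because $J<p$. By induction, $E_t$ has weight at most $t$, and
\begin{equation}\label{f:E}
\frac1{t!}\left(\frac1{K_\m}\right)^{(t)}=\frac{E_t[\m]}{K_\m}
\quad\mbox{for every }\m .
\end{equation}

Fix a root $a$ of $h$ and put $R_a=F[x]/(x-a)^J$. The polynomial $S$ is invertible in $R_a$, and the value $c_a=K_\m(a)\ne0$ is the same for all $\m\in\Omega$. Every $g\in F[[x-a]]$ satisfies
$$
g(a)\equiv\sum_{t<J}\frac{(a-x)^t}{t!}\,g^{(t)}(x)\pmod{(x-a)^J},
$$
as one checks on the powers of $x-a$. Take $g=1/K_\m$ and use (\ref{f:E}). For $\m\in\Omega$ we obtain
\begin{equation}\label{f:local}
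K_\m\equiv U_a[\m]\pmod{(x-a)^J},\qquad\mbox{where}\quad
U_a=c_a\sum_{t<J}(a-x)^tE_t .
\end{equation}
Note that $U_a$ does not depend on $\m$.

We regard $U_a$ as an element of $R_a[Z_1,\dots,Z_J]$. In this ring, the sums $\sum_{t<J}(x-a)^tG_t$ with $G_t$ of weight at most $t$ form a subring. Therefore {\it every} power of $U_a$ has weight less than $J$.

Take $w$ and $\cA$ from Lemma \ref{l:monomials}. We look for $\Phi$ in the form
$$
\Phi=\sum_{l<D}\ \sum_{i<I}\ \sum_{\mu\in\cA}c_{l,i,\mu}\,x^lY^i\mu,\qquad c_{l,i,\mu}\in F,
$$
and require that for each root $a$ of $h$
\begin{equation}\label{f:system}
\Phi(U_a,Z_1,\dots,Z_J)=0\quad\mbox{in }R_a[Z_1,\dots,Z_J].
\end{equation}
The left-hand side has weight less than $w+J$. Hence (\ref{f:system}), for all $d$ roots together, amounts to at most
$$
dJP(w+J)\le dJe^{J/\lambda}P(w)
$$
homogeneous linear equations over $F$. By (\ref{f:cond1}), this is less than the number $ID|\cA|$ of unknowns. So a nonzero solution $\Phi$ exists.

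Let $\m\in\Omega$. By (\ref{f:local}) and (\ref{f:system}), the polynomial $\Phi[\m]$ has a zero of multiplicity at least $J$ at each of the $d$ roots of $h$. By (\ref{f:deg}), its degree is less than $D+IMs+Ls$, which is at most $dJ$. Thus $\Phi[\m]=0$.
\end{proof}

\section{Products satisfying a differential equation}\label{s:count}

The modulus $h$ is not used in this section. The bound below does not depend on the degrees in $x$ of the coefficients of the equation.

\begin{proposition}\label{p:count}
Assume (\ref{f:indep}). Let $J,W,M$ be integers with
$$
2\le J\le p/2,\qquad 2\le W<p,\qquad 1\le M\le p .
$$
Let $\Phi\in F(x)[Y,Z_1,\dots,Z_J]$ be nonzero and of total degree at most $W$. Then the number of $\m\in B_M$ with $\Phi[\m]=0$ is at most $W\Theta$, where
$$
\Theta=e^k\,(2eM)^{2\sigma J/p}\,(5kM\sigma JW)^{J+2}.
$$
\end{proposition}

\begin{proof}
{\it Reduction to nonsingular solutions.}
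Order the variables as $Y,Z_1,\dots,Z_J$. Differentiate $\Phi$ with respect to the last variable occurring in it, do the same with the result, and so on. Since $W<p$, all these polynomials are nonzero, and after at most $W$ steps we reach an element of $F(x)^*$. For any solution $\m$, some polynomial of the sequence vanishes at $\m$ and the next one does not.

It therefore suffices to prove the following. If $\Phi$ has total degree at most $W$, and $\Phi_*$ is its derivative with respect to its last variable, then
$$
\Omega=\{\m\in B_M:\ \Phi[\m]=0,\ \Phi_*[\m]\ne0\}
$$
has at most $\Theta$ elements.

By (\ref{f:indep}) and $M\le p$, the polynomials $K_\m$ are pairwise distinct. So if the last variable is $Y$, then $|\Omega|\le W\le\Theta$. From now on, let the last variable be $Z_j$, where $1\le j\le J$.

\medskip
{\it A recursion for Hasse derivatives.}
Put $y_i=K_\m^{[i]}$, regarded as a function from $\Omega$ to $F(x)$, and put $y(z)=\sum y_iz^i$. For $n\ge1$ let
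$$
\ell_n=(K_\m'/K_\m)^{[n-1]}.
$$
This is the coefficient of $z^{n-1}$ in $y'(z)/y(z)$. Hence it is an integer linear combination of the products
\begin{equation}\label{f:isobaric}
\frac{y_{i_1}}{y_0}\cdots\frac{y_{i_t}}{y_0},\qquad i_1,\dots,i_t\ge1,\quad i_1+\dots+i_t=n,
\end{equation}
and $y_n/y_0$ occurs in it with coefficient $n$. By Leibniz's rule, for $i\le j$ we have
$$
N_\m^{(i-1)}=H_i(y_1/y_0,\dots,y_i/y_0).
$$
Here $H_i$ is a polynomial over $F[x]$ of degree at most $i$, independent of $\m$, whose derivative with respect to its last argument is $i!\,S$. Define
$$
\Psi(Y_0,\dots,Y_j)=Y_0^{JW}\,\Phi\big(Y_0,H_1(Y_1/Y_0),\dots,H_j(Y_1/Y_0,\dots,Y_j/Y_0)\big).
$$
This is a polynomial over $F(x)$ of degree at most $V:=(J+1)W$. On $\Omega$ we have $\Psi(y_0,\dots,y_j)=0$ and
$$
\Delta:=\frac{\partial\Psi}{\partial Y_j}(y_0,\dots,y_j)=j!\,S\,y_0^{JW-1}\Phi_*[\m]\ne0 .
$$

Replace $x$ by $x+z$ in the identity $\Psi(y_0,\dots,y_j)=0$, and take the coefficient of $z^n$, $n\ge1$. By (\ref{f:Hasse}), we get
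\begin{equation}\label{f:recursion}
\binom{j+n}{j}\Delta\,y_{j+n}+Q_n(y_0,\dots,y_{j+n-1})=0,
\end{equation}
where $Q_n$ is a polynomial over $F(x)$ of degree at most $V$, independent of $\m$. In this expansion a factor $y_{j+t}$ with $t\ge1$ always comes with at least the $t$th power of $z$. So if $y_{j+n_1},\dots,y_{j+n_v}$ are all the factors of index greater than $j$ in a monomial of $Q_n$, then
\begin{equation}\label{f:indices}
n_1+\dots+n_v\le n,\qquad n_i\le n-1 .
\end{equation}

Call an integer $n\in[1,\sigma]$ {\it free} if $p$ divides $\binom{j+n}{j}$. Since $j<p$, a free integer has the form
\begin{equation}\label{f:free}
n=ap-b,\qquad a\ge1,\quad 1\le b\le j .
\end{equation}

\medskip
{\it A spanning set for the functions on $\Omega$.}
Put $u=1/(y_0\Delta)$. Let $\cL(A,B)$ be the $F(x)$-linear span of the functions
$$
u^{\alpha}\,y_0^{\alpha_0}\cdots y_j^{\alpha_j}\prod_{n\ {\rm free}}y_{j+n}^{\gamma_n}
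$$
on $\Omega$, where the exponents are nonnegative integers with
$$
\alpha+\alpha_0+\dots+\alpha_j\le A,\qquad \sum_n n\gamma_n\le B .
$$
Clearly, $\cL(A,B)\,\cL(A',B')\subseteq\cL(A+A',B+B')$.

We claim that
\begin{equation}\label{f:claim}
y_{j+n}\in\cL\big((2n-1)(V+2),\,n\big),\qquad 1\le n\le\sigma .
\end{equation}
This is obvious for free $n$. For any other $n$, equation (\ref{f:recursion}) shows that $y_{j+n}$ is a constant multiple of $uy_0Q_n$. In (\ref{f:indices}) we have $\sum(2n_i-1)\le2n-2$ in each of the cases $v=0$, $v=1$ and $v\ge2$. By induction on $n$, each monomial of $uy_0Q_n$ therefore lies in
$$
\cL\big(2+V+(2n-2)(V+2),\,n\big),
$$
and (\ref{f:claim}) follows.

Now $y_i/y_0=y_iu\Delta$ and $u\Delta\in\cL(V+1,0)$. Using (\ref{f:claim}) when $i>j$, we obtain
$$
y_i/y_0\in\cL\big(2i(V+2),\,i\big),\qquad1\le i\le\sigma .
$$
By (\ref{f:isobaric}), the functions $\ell_1,\dots,\ell_\sigma$ all belong to $\cL(2\sigma(V+2),\sigma)$.

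On the other hand,
$$
\ell_n=\sum_{i=1}^k m_i\,(f_i'/f_i)^{[n-1]},\qquad 1\le n\le\sigma .
$$
The matrix of this system is regular at $x=0$ and has rank $k$ there, by (\ref{f:indep}). So it has rank $k$ over $F(x)$. Thus each coordinate function $\m\mapsto m_i \bmod p$ also lies in $\cL(2\sigma(V+2),\sigma)$.

Since $M\le p$, Lagrange interpolation expresses any function from $\Omega$ to $F(x)$ as a polynomial of degree at most $kM$ in the coordinates. Consequently,
\begin{equation}\label{f:dimension}
|\Omega|\le\dim\cL\big(2kM\sigma(V+2),\,kM\sigma\big).
\end{equation}

\medskip
{\it Counting the spanning set.}
We have $V+2\le2JW$. So in (\ref{f:dimension}) there are at most $(5kM\sigma JW)^{J+2}$ choices for $(\alpha,\alpha_0,\dots,\alpha_j)$.

For an admissible vector $(\gamma_n)$, the quantity $\exp\big(k-\sum n\gamma_n/(M\sigma)\big)$ is at least $1$. Summing it over all nonnegative vectors, we see that the number of admissible ones is at most
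$$
e^k\prod_{n\ {\rm free}}\big(1-e^{-n/(M\sigma)}\big)^{-1}
\le e^k\prod_{n\ {\rm free}}\Big(1+\frac{M\sigma}n\Big)
\le e^k\prod_{n\ {\rm free}}\frac{2M\sigma}{n}.
$$
Put $\kappa=2\sigma/p$. In (\ref{f:free}) we have $n\ge ap/2$, because $j\le p/2$. Hence $a\le\kappa$ and $2M\sigma/n\le2M\kappa/a$. Each value of $a$ occurs at most $J$ times, so the last product is at most
$$
\prod_{1\le a\le\kappa}\left(\frac{2M\kappa}{a}\right)^{J}\le(2eM)^{\kappa J}.
$$
Here we used $\kappa^t/t!\le e^\kappa$ with $t=\lfloor\kappa\rfloor$. This gives $|\Omega|\le\Theta$.
\end{proof}

\section{Multiplicative subgroups of residue rings}

{\it Proof of Theorem \ref{t:main}.}
We may assume that $s/d+\eps<1$, since otherwise there is nothing to prove. Throughout, $X$ is sufficiently large in terms of $\eps$. Note that $X\le\min\{k,p\}$. Put
$$
\theta=\frac sd+\frac\eps2,\qquad\eta=\frac\eps8 .
$$
Then $\eps/2\le\theta\le1-\eps/2$ and $s\le(1-4\eta)\theta d$. Choose
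$$
J=\left\lfloor\frac X{\log X}\right\rfloor,\qquad
\lambda=\frac{J}{\theta\log J},
$$
$$
D=\lfloor\eta dJ\rfloor,\qquad
I=\lceil5\eta^{-2}J^\theta\rceil,\qquad
M=\left\lfloor\frac{\eta J}I\right\rfloor .
$$
Thus $M\gg_\eps J^{1-\theta}$, and in particular $M\ge1$.

We check the hypotheses of Proposition \ref{p:Stepanov}. Since $e^{J/\lambda}=J^\theta$ and $D\ge\eta dJ/2$, we have
$$
\frac\eta{1+\eta}ID\ge\frac\eta2\cdot5\eta^{-2}J^\theta\cdot\frac{\eta dJ}2>dJe^{J/\lambda},
$$
which is (\ref{f:cond1}). Further, $D\le\eta dJ$, $IMs\le\eta dJ$, and
$$
Ls=(1+\eta)\Big(1+\frac1{\log J}\Big)\frac{Js}\theta
\le(1+\eta)^2(1-4\eta)dJ\le(1-2\eta)dJ .
$$
Adding these three inequalities gives (\ref{f:cond2}).

Put $W=\lceil I+L\rceil$. Then $W\ll_\eps J$, so $W<X\le p$. Also $M\le J\le p/2$. By Propositions \ref{p:Stepanov} and \ref{p:count}, each residue class modulo $h$ contains $K_\m$ for at most $W\Theta$ vectors $\m\in B_M$.

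It remains to estimate $W\Theta$. From $X\le pk/\sigma$ we get
$$
\frac{2\sigma J}p\log(2eM)\le\frac{2k}{\log X}\log(2eM)\ll k .
$$
From $M,J,W\le k$, $\sigma\le k^3$ and $J\le k/\log k$ we get
$$
\log W+(J+2)\log(5kM\sigma JW)\le(J+3)\log(5k^7)\ll k .
$$
Hence $W\Theta\le C_0^k$ for an absolute constant $C_0$. All $K_\m$ represent elements of $G$, so
$$
|G|\ge(M/C_0)^k\ge X^{(1-\theta-\eps/2)k}=X^{(1-s/d-\eps)k}.
$$
The theorem is proved. \hfill$\Box$

\bigskip

For linear polynomials, condition (\ref{f:indep}) is automatic, and we get a bound valid for any separable modulus.

\begin{corollary}\label{c:linear}
Let $h$ be a separable polynomial of degree $d$ over a field $F$ of characteristic $p$. Put $k=\lfloor d/2\rfloor$, and let $b_1,\dots,b_k\in F$ be distinct elements which are not roots of $h$. Then $x-b_1,\dots,x-b_k$ generate a subgroup of $(F[x]/(h))^*$ of order at least
$$
\min\{d,p\}^{(1/4-o(1))d}
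$$
as $\min\{d,p\}\to\infty$.
\end{corollary}

\begin{proof}
After extending $F$ and translating $x$, we may assume that all $b_i$ are nonzero. The series $1/(x-b_i)=-\sum_{t\ge0}b_i^{-t-1}x^t$ are linearly independent modulo $x^k$ by Vandermonde's determinant. Apply Theorem \ref{t:main} with $\sigma=s=k$.
\end{proof}

\section{On Gauss periods and binomial extensions}

{\it Proof of Theorem \ref{t:Gauss}.}
Here $o(1)$ refers to $\min\{p,n\}\to\infty$. Since $q$ is a primitive root modulo $r$, the minimal polynomial of $\zeta$ over $\F_q$ is
$$
h=1+x+\dots+x^{r-1},
$$
of degree $d=2n$. Let $b\in\F_q^*$. We have $(\zeta+b)^{q^i}=\zeta^{q^i}+b$. So the cyclic group generated by $\zeta+b$ contains $\zeta^a+b$ for all $1\le a\le r-1$.

Put $k=\lfloor\sqrt{2d/3}\rfloor$. Let $a_1<\dots<a_k$ be the first $k$ positive integers not divisible by $p$, so that $a_i\le ip/(p-1)\le2k<r$. Take $f_i=x^{a_i}+b$. These polynomials are coprime to $xh$, and
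$$
s\le\frac p{p-1}\cdot\frac{k(k+1)}2=\Big(\frac13+o(1)\Big)d .
$$
The series $f_i'/f_i$ has order exactly $a_i-1$ at $x=0$. These orders are distinct, so (\ref{f:indep}) holds with $\sigma=2k$. Theorem \ref{t:main} gives
$$
\ord(\zeta+b)\ge\min\{k,p/2\}^{(2/3-o(1))k}
\ge\min\{p,\sqrt n\}^{\left(\frac4{3\sqrt3}-o(1)\right)\sqrt n}.
$$

This applies to every primitive $r$th root of unity, in particular to $\zeta^2$. Since $\zeta^2+1=\zeta\beta$, we have $\ord\beta\ge\ord(\zeta^2+1)/r$. The factor $r$ is absorbed by the term $o(1)$. As $4/(3\sqrt3)=0.769\ldots>3/4$, both assertions follow. \hfill$\Box$

\bigskip

Now let $x^n-g$ be an irreducible binomial over $\F_q$, with a root $\xi$. V.~Bovdi, A.~Diene and R.~Popovych \cite{BDP} constructed elements of order at least $2^{\sqrt{2n}}$ in the field $\F_q(\xi)$, with no further condition on $n$. In large characteristic we gain a logarithm in the exponent here as well.

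\begin{theorem}\label{t:binomial}
Let $n$ exceed a suitable absolute constant, and let $p>n$. Then for every $b\in\F_q^*$
$$
\ord(\xi+b)\ge n^{\sqrt n/4}.
$$
\end{theorem}

\begin{proof}
Put $t=\gcd(n,q-1)$. Since $x^n-g$ is irreducible, every prime factor of $n$ divides $q-1$, and $4\mid n$ implies $4\mid q-1$ (see \cite[Theorem 3.75]{LN}). By the formula for lifting the exponent, the order of $q$ modulo $n$ equals $n/t$. Hence the powers of $q$ run through all residues modulo $n$ which are congruent to $1$ modulo $t$.

It follows that the $n$ conjugates $\xi^{q^i}$ have the form $c\xi^a$, where $c\in\F_q^*$, $1\le a<n$ and $a\equiv1\pmod t$. Each such $a$ occurs with exactly $t$ distinct coefficients $c$.

Put $k=\lfloor\sqrt{2n/3}\rfloor$. List the conjugates $c_i\xi^{a_i}$ in nondecreasing order of the exponent, and take $f_i=c_ix^{a_i}+b$ for $i\le k$. Then $a_i=1+t\lfloor(i-1)/t\rfloor\le i$, so $s\le(1/3+o(1))n$. Each $f_i(\xi)$ is a power of $\xi+b$.

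Let us check (\ref{f:indep}) with $\sigma=k^2$. We have
$$
\frac{(cx^a+b)'}{cx^a+b}=-a\sum_{j\ge1}(-c/b)^jx^{ja-1}.
$$
Consider a nontrivial linear combination of those $f_i'/f_i$ which have a given exponent $a$. By Vandermonde's determinant, its order at $x=0$ is $ja-1$ for some $1\le j\le\min\{t,k\}$. This order is less than $k^2$.

Such orders are different for different $a$. Indeed, $ja=j'a'$ implies $j\equiv j'\pmod t$, whence $j=j'$ and $a=a'$. This proves (\ref{f:indep}).

Finally, $\sigma\le n<p$, so $X=k$. Theorem \ref{t:main} with $h=x^n-g$ gives
$$
\ord(\xi+b)\ge k^{(2/3-o(1))k}=n^{(\sqrt{2/27}-o(1))\sqrt n},
$$
and $\sqrt{2/27}>1/4$.
\end{proof}

\section{Concluding remarks}

The exponent in Theorem \ref{t:main} is best possible as $s/d\to0$. Take $F=\F_p$, $k=\lfloor p/\log p\rfloor$, $f_i=x-i$ and $h=\prod_{k<a<p}(x-a)$. Then $G$ has $k$ generators and exponent dividing $p-1$, so $|G|<p^k$. The theorem gives $|G|\ge p^{(1-o(1))k}$.

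For Gauss periods, our bound is still far from the exponential one suggested by computation. The method has two limits. First, it requires $s<d$, which leaves room for only $O(\sqrt n)$ binomials $x^a+b$. So it does not give a bound of the form $\exp(n^{1/2+\delta})$.

Second, the order of the differential equation must be less than $p$. For a fixed large prime $p$, Theorem \ref{t:Gauss} thus changes only the coefficient of $\sqrt n$ in the exponent, from a quantity bounded in $p$ to $\frac34\log p$. For $p=2$ it gives nothing new.

\end{document}
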